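# The width of the convex hull and the Singer conjecture in Anti-de Sitter geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $L^2$ differential forms on complete constant mean curvature hypersurfaces in the Anti-de Sitter space $\mathbb H^{n,1}$. If the convex hull of the asymptotic boundary has width less than $\pi/2$, we prove that zero lies in the spectrum of the Laplacian on $k$-forms exactly when $|k-n/2|\le 1/2$, as in hyperbolic space. No curvature pinching is assumed. We give two applications. First, the Singer conjecture holds for every closed even-dimensional Cauchy hypersurface of an Anti-de Sitter spacetime whose fundamental group is hyperbolic. This covers the even-dimensional dihedral Gromov–Thurston branched covers of every degree. Second, we obtain vanishing theorems and bounds on homology growth for $p$-dimensional $\mathbb H^{p,q}$-convex cocompact groups.

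**Contents.** 1. Introduction. 2. Preliminaries. 3. The width controls the convex hull. 4. The width gives a spectral gap. 5. Application I: the Singer conjecture. 6. Application II: homology growth.

## 1. Introduction

The Anti-de Sitter space $\mathbb H^{n,1}$ is the quadric of vectors of square norm $-1$ in $\mathbb R^{n,2}$. It is a Lorentzian manifold of curvature $-1$. A complete spacelike hypersurface of $\mathbb H^{n,1}$ accumulates at infinity on a Lipschitz $(n-1)$-sphere $\Lambda$, called *admissible* if it contains no antipodal points. These spheres parametrize the hypersurfaces of constant mean curvature (CMC).

**Theorem** ([Tre24]). *Given an admissible $\Lambda$ and $H\in\mathbb R$, exactly one properly embedded spacelike hypersurface of mean curvature $H$ is asymptotic to $\Lambda$, and it is complete.*

The *width* $\omega(\Lambda)\in[0,\pi/2]$ is the timelike diameter of the convex hull of $\Lambda$. Trebeschi [Tre25] proved that a CMC hypersurface is almost umbilical, hence negatively curved, when the width is small. We ask what remains of hyperbolic geometry on the whole range $\omega(\Lambda)<\pi/2$, and what this says about closed quotients.

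### 1.1. Historical background

The width was used in dimension $2+1$ by Bonsante–Schlenker [BS10] and Seppi [Sep19]. There, the condition $\omega(\Lambda)<\pi/2$ characterizes the graphs of quasi-symmetric homeomorphisms. For curvature bounds in higher dimension, see [MT24, Tre25].

A main motivation of [Tre25] is the problem of describing the closed manifolds that are Cauchy hypersurfaces of Anti-de Sitter spacetimes (see also [BBD+12]). For $n=2$ the answer goes back to Mess [Mes07]. For $n\ge4$, Lee–Marquis [LM19] and Monclair–Schlenker–Tholozan [MST23] found examples whose fundamental groups are Gromov hyperbolic but are not hyperbolic lattices. General restrictions are scarce: they concern the universal cover [SST23] and the volume, entropy and diameter [MV23].

The *Singer conjecture* predicts that the $L^2$-Betti numbers of a closed aspherical $n$-manifold satisfy $b_k^{(2)}=0$ for $k\neq n/2$ (see [Lüc02, Chapter 11]). Established cases include locally symmetric spaces [Bor85], Kähler hyperbolic manifolds [Gro91], dimension three [LL95] and right-angled Coxeter groups up to dimension four [DO01]. In negative curvature, the classical vanishing theorems need pinching [DX84, JX00].

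### 1.2. Spectral gap

Let $\Delta_k$ be the Hodge Laplacian on $L^2$ forms of degree $k$.

**Theorem A.** *Let $n\ge2$, $L\ge0$ and $\omega_*<\pi/2$. There is a constant $\lambda>0$ with the following property. If $\Sigma\subset\mathbb H^{n,1}$ is a properly embedded spacelike CMC hypersurface with $|H|\le L$ and $\omega(\partial_\infty\Sigma)\le\omega_*$, then*
$$\operatorname{spec}(\Delta_k)\subset[\lambda,\infty)\qquad\text{for } |k-n/2|\ge1 .$$
*In the remaining degrees, $0\in\operatorname{spec}(\Delta_k)$. If $n$ is even, $\Sigma$ carries a nonzero $L^2$ harmonic $k$-form if and only if $k=n/2$.*

*Remark 1.1.* The bound $\pi/2$ is sharp. For even $n$, the maximal hypersurface homothetic on each factor to $\mathbb H^{n-1}\times\mathbb R$ has width $\pi/2$, and it has zero in the spectrum in degrees $n/2\pm1$.

It is suggested in [Tre25] to restrict the topology of Cauchy hypersurfaces by proving that CMC hypersurfaces are nonpositively curved. We neither use nor prove a sign for the curvature, and Theorem A would not follow from one. Indeed, Anderson [And85] constructed Hadamard manifolds of pinched negative curvature with $L^2$ harmonic forms in any prescribed degree $0<k<n$.

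### 1.3. The Singer conjecture

**Theorem B.** *Let $S$ be a closed spacelike hypersurface in an Anti-de Sitter manifold of dimension $n+1$, and assume that $\pi_1S$ is Gromov hyperbolic. For any metric on $S$, the operator $\Delta_k$ on the universal cover is invertible if and only if $|k-n/2|\ge1$. In particular $b_k^{(2)}(S)=0$ in these degrees. If $n$ is even, then $S$ satisfies the Singer conjecture and*
$$b^{(2)}_{n/2}(S)=(-1)^{n/2}\chi(S)>0 .$$

Thus Theorem B applies to all quasi-Fuchsian Anti-de Sitter manifolds, however far they are from the Fuchsian locus.

**Corollary C.** *The Singer conjecture holds for every even-dimensional dihedral Gromov–Thurston manifold with cone angle greater than $2\pi$, in the sense of [MST23]. It also holds for the torsion-free finite index subgroups of the Coxeter groups of [LM19] in dimensions $4$, $6$ and $8$.*

Gromov–Thurston covers of large degree violate any prescribed pinching [GT87], so the pinching theorems do not cover them. The closest earlier result we know is due to Avramidi–Okun–Schreve [AOS24]. They prove the conjecture for Gromov–Thurston branched covers whose degree avoids a finite set of primes. In even dimension and for dihedral covers, Corollary C removes this restriction.

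Two cases are not settled here. For odd $n$, we do not decide whether the two equal numbers $b^{(2)}_{(n\pm1)/2}(S)$ vanish. We also do not treat non-hyperbolic fundamental groups.

#### 1.3.1. Higher higher Teichmüller theory

The proof works in the pseudo-hyperbolic space $\mathbb H^{p,q}$, for all $p\ge2$ and $q\ge1$. It uses no equation on the submanifold, only bounds on its second fundamental form (Definition 2.3).

**Theorem D.** *Let $M\subset\mathbb H^{p,q}$ be a complete spacelike $p$-submanifold of bounded geometry with $\omega(\partial_\infty M)<\pi/2$. Then $\Delta_k$ is invertible whenever $|2k-p|>q$. The gap depends only on $p$, $q$, the bounds on the geometry, and an upper bound $\omega_*<\pi/2$ for the width.*

The $\mathbb H^{p,q}$-convex cocompact representations [DGK18] of a group of virtual cohomological dimension $p$ fill entire components of the representation variety [Bar15, BK25]. Theorem D restricts the groups for which such components exist.

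**Corollary E.** *Let $\Gamma<\mathrm{PO}(p,q+1)$ be $\mathbb H^{p,q}$-convex cocompact, of virtual cohomological dimension $p$. Then $b_k^{(2)}(\Gamma)=0$ whenever $|2k-p|>q$.*

### 1.4. Homology growth

A spectral gap gives more than the vanishing of $L^2$-Betti numbers. Write $\operatorname{inj}$ for the injectivity radius.

**Corollary F.** *Let $S$ be as in Theorem B. There are $C,c>0$ such that every finite cover $S'$ of degree $d$ satisfies*
$$b_k(S')\le C\,d\,e^{-c\operatorname{inj}(S')}\qquad\text{for }|k-n/2|\ge1 .$$
*If $n$ is even, then $b_{n/2}(S')/d=|\chi(S)|+O(e^{-c\operatorname{inj}(S')})$.*

### 1.5. Sketch of the proofs

To prove that cohomology vanishes, we deform the identity to a map that contracts $L^2$ forms. For flows towards a point at infinity this is a classical method, developed by Pansu [Pan08] and related to the integral formula of [DX84]. When applied to the intrinsic geodesic flow, it needs pinching.

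We use the geodesics of the *ambient* space instead. They move $M$ off itself, but keep it spacelike and inside its convex hull. Since the ambient curvature is constant, this motion multiplies the induced metric by $e^{-2t}$, up to a term of rank one. Passing from the indefinite ambient metric to a Riemannian one adds a term of rank $q$. Hence all but $q+1$ singular values of the motion are exactly $e^{-t}$ (Proposition 4.1). A similar pattern of singular values appears at infinity in the work of Pozzetti–Sambarino–Wienhard [PSW23].

The width is used to bound the other $q+1$ singular values, and to retract the convex hull onto $M$ with bounded derivative. The resulting self-maps of $M$ contract forms of degree at least $(p+q+1)/2$. For $q=1$ and even $p$, these are all the degrees above the middle one.

### 1.6. Organization of the paper

Section 2 fixes the notation. Section 3 contains the estimates on the convex hull. Theorems D and A are proved in Section 4. Theorem B and Corollaries C and E are proved in Section 5, and Corollary F in Section 6.

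## 2. Preliminaries

### 2.1. Pseudo-hyperbolic geometry

Let $V=\mathbb R^{p,q+1}$, with bilinear form $\langle\cdot,\cdot\rangle$. We set
$$\kappa(a,b):=-\langle a,b\rangle,\qquad \mathbb H^{p,q}:=\{x\in V:\kappa(x,x)=1\}.$$
A *splitting* is a negative definite subspace $W\subset V$ of dimension $q+1$. It decomposes each vector as $v=v^++v^-$, with $v^+\in W^\perp$ and $v^-\in W$. Changing the sign of the form on $W$ gives a Euclidean norm
$$|v|_W^2=|v^+|^2+|v^-|^2=\langle v,v\rangle+2|v^-|^2=2|v^+|^2-\langle v,v\rangle. \tag{2.1}$$
It satisfies $|\langle v,v'\rangle|\le|v|_W|v'|_W$. We denote the Euclidean product on $W$ by a dot.

### 2.2. Spacelike graphs

The following fact is standard.

**Lemma 2.1.** *Let $f\colon M\to\mathbb H^{p,q}$ be a spacelike immersion of a connected $p$-manifold, with complete induced metric. For every splitting $W$, the map $x\mapsto f(x)^+$ is a diffeomorphism onto $W^\perp$ that does not decrease lengths. Moreover, $\kappa(f(x),f(y))\ge1$ for all $x,y\in M$.*

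*Proof.* Since $\langle v,v\rangle\le|v^+|^2$, the map is a local diffeomorphism that does not decrease lengths. By completeness it is a covering, hence a diffeomorphism. If $\kappa(f(x),f(y))<1$, then $f(x)-f(y)$ is a negative vector. It lies in some splitting, which contradicts injectivity. ∎

From now on, $M\subset\mathbb H^{p,q}$ is a connected complete spacelike $p$-submanifold, with intrinsic distance $d$. Each $x\in M$ defines a splitting $W_x:=(T_xM)^\perp$, which contains $x$. We write $|\cdot|_x$ for its norm. By Lemma 2.1,
$$d(x,y)\le|y|_x. \tag{2.2}$$

### 2.3. Convex hull and width

We regard $\Lambda=\partial_\infty M$ as a cone: it is the set of nonzero isotropic vectors in the closure of $\mathbb R_+M$. Let $\mathcal K$ and $\mathcal K_0\subset\mathcal K$ be the closed convex cones generated by $M$ and by $\Lambda$. By Lemma 2.1, $\kappa\ge0$ on $\mathcal K\times\mathcal K$. We set
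$$\mathcal C:=\mathcal K\cap\mathbb H^{p,q},\qquad \mathcal{CH}(\Lambda):=\mathcal K_0\cap\mathbb H^{p,q}.$$

Fix $x\in M$ and a unit vector $e\in T_xM$. Following the graph $M$ over the ray $\mathbb R_+e$, we find a vector
$$\xi_x(e)=e+w\in\Lambda,\qquad w\in W_x,\quad|w|=1 .$$
For unit vectors $w,w'\in W_x$ we have $\kappa(e+w,e+w')=w\cdot w'-1$. Hence
$$\kappa(e+w,e+w')\ge0\ \Longrightarrow\ w=w'. \tag{2.3}$$
So $\xi_x(e)$ is unique, and $\Lambda$ consists of the positive multiples of these vectors.

**Definition 2.2.** The *width* $\omega(\Lambda)\in[0,\pi/2]$ is defined by
$$\cos\omega(\Lambda)=\inf\{\kappa(z,z'):z,z'\in\mathcal{CH}(\Lambda)\}.$$

Two points of $\mathcal{CH}(\Lambda)$ with $\kappa(z,z')<1$ are joined by a timelike segment of length $\arccos\kappa(z,z')$. So for $q=1$ this is the width of [BS10, Sep19], denoted by $\omega_0$ in [Tre25].

### 2.4. Bounded geometry

**Definition 2.3.** We say that $M$ has *bounded geometry* if its second fundamental form and all its covariant derivatives are bounded.

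This holds if $M$ is preserved by a group of isometries of $\mathbb H^{p,q}$ acting cocompactly on it. It also holds for complete maximal submanifolds, and for complete CMC hypersurfaces with bounds depending only on $n$ and on a bound for $|H|$. In these two cases the second fundamental form is bounded by [Ish88] and [KKN91], and its derivatives are then bounded by interior Schauder estimates.

If $M$ has bounded geometry, the projections onto its tangent spaces give charts of uniform size, with uniform bounds on all derivatives of the metric. Fix a maximal $1$-separated set $\{x_i\}\subset M$. For a continuous form $\alpha$, put
$$\|\alpha\|_*^2:=\sum_i\sup_{B(x_i,1)}|\alpha|^2 .$$
Let $\|\cdot\|$ be the $L^2$ norm. For every $R$ there is a constant $C_R$ such that
$$\int_M\sup_{B(x,R)}|\alpha|^2\,dx\le C_R\|\alpha\|_*^2. \tag{2.4}$$

Suppose that $\alpha$ lies in the spectral subspace of $\Delta_k$ for $[0,1]$. Then $\|\Delta^m\alpha\|\le\|\alpha\|$ for all $m$. By local elliptic estimates, $\alpha$ is smooth and
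$$\|\alpha\|_*\le C\|\alpha\|. \tag{2.5}$$

## 3. The width controls the convex hull

In this section and the next, $M$ has bounded geometry. From Subsection 3.2 on, we also assume $\omega(\Lambda)\le\omega_*<\pi/2$. The positive constants $C$, $c$, and those implied by $\asymp$, depend only on $p$, $q$, the bounds on the geometry and $\omega_*$.

### 3.1. Gradient estimate

**Lemma 3.1.** *Let $v\in V$ and $x\in M$.*

1. *For all $y\in M$, we have $|v|_y\le e^{Cd(x,y)}|v|_x$.*
2. *There is $y\in M$ with $d(x,y)\le1$ and $|v|_x\le C\big(\langle v,y\rangle-\langle v,x\rangle\big)+2|\langle v,v\rangle|^{1/2}$.*

*Proof.* Along a unit speed geodesic $\gamma$ of $M$, consider the frame of $V$ formed by $\gamma$ and by parallel orthonormal frames of the tangent and normal bundles. The coefficients of its derivative are $0$, $\pm1$, or components of the second fundamental form. This gives (1), and also $|\gamma''|_\gamma\le C$.

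For (2), take $y=x$ if $|v|_x\le2|\langle v,v\rangle|^{1/2}$. Otherwise (2.1) gives $|v^+|\ge|v|_x/2$, where $v^+\in T_xM$. Let $\gamma$ leave $x$ in the direction of $v^+$, and put $\psi(s)=\langle v,\gamma(s)\rangle$. Then $\psi'(0)\ge|v|_x/2$, and $|\psi''|\le C|v|_x$ on $[0,1]$. Hence $\psi(s)-\psi(0)\ge s|v|_x/4$ for a small uniform $s>0$. ∎

The first estimate below is close to the gradient bounds of [Sep19, MV23, Tre25].

**Proposition 3.2.** *For all $x,y\in M$, $a\in\mathcal K$ and $v\in V$,*
$$|a|_x\le C\kappa(x,a),\qquad |v|_y\le C\kappa(x,y)\,|v|_x. \tag{3.1}$$
*In particular $d(x,y)\le C\kappa(x,y)$, and $\log\kappa(a,\cdot)$ is a $C$-Lipschitz function on $M$ for every $a\in\mathcal K\setminus\{0\}$.*

*Proof.* Apply Lemma 3.1(2) to $v=a\in M$. Since $\langle a,\cdot\rangle\le0$ on $M$ and $\kappa(x,a)\ge1$, we get the first inequality for $a\in M$. It extends to $\mathcal K$ by convexity. The last two assertions follow, by (2.2) and because the gradient of $\kappa(a,\cdot)$ at $x$ is $-a^+$.

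If $d(y,y')\le1$, then
$$|\langle v,y'\rangle|\le|v|_x|y'|_x\le C\kappa(x,y')|v|_x\le C\kappa(x,y)|v|_x .$$
Also $|\langle v,v\rangle|^{1/2}\le|v|_x$. Lemma 3.1(2), applied at $y$, now gives the second inequality. ∎

### 3.2. A triangle inequality

For convex cocompact groups, Glorieux–Monclair [GM21] showed that $\log\kappa$ satisfies the triangle inequality up to an additive constant. We derive such an inequality from the width.

**Lemma 3.3.** *Let $\mathcal L\subset V$ be a convex cone and $\epsilon>0$. Assume that $\kappa(a,b)\ge0$ and $\kappa(a,b)^2\ge\epsilon^2\kappa(a,a)\kappa(b,b)$ for all $a,b\in\mathcal L$. Then*
$$\kappa(a,b)\,\kappa(z,z)\le2\epsilon^{-2}\,\kappa(a,z)\,\kappa(z,b)\qquad\text{for all }a,b,z\in\mathcal L .$$

*Proof.* For $s>0$,
$$\big(\kappa(z,a)+s\kappa(z,b)\big)^2\ge\epsilon^2\kappa(z,z)\,\kappa(a+sb,a+sb)\ge2s\epsilon^2\kappa(z,z)\kappa(a,b).$$
Divide by $s$. The infimum of the left side over $s$ is then $4\kappa(z,a)\kappa(z,b)$. ∎

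By Definition 2.2, the lemma applies to $\mathcal K_0$ with $\epsilon=\cos\omega_*$. We need it for the larger cone $\mathcal K$.

**Proposition 3.4.** *There is a uniform constant $A\ge1$ such that*
$$\kappa(a,b)\,\kappa(z,z)\le A\,\kappa(a,z)\,\kappa(z,b)\qquad\text{for all }a,b,z\in\mathcal K. \tag{3.2}$$

*Proof.* We attach to each $x\in M$ a point $\bar x\in\mathcal{CH}(\Lambda)$, and compare the values of $\kappa$.

*Step 1: the point $\bar x$.* Write $\xi_x(\pm e)=\pm e+w_\pm$. By (3.1), $x\cdot w_\pm=\kappa(x,\xi_x(\pm e))\ge c$. Hence
$$\kappa\big(\xi_x(e),\xi_x(-e)\big)=\tfrac12|w_++w_-|^2\ge c .$$
For one choice of $e$, set $\bar x=(w_++w_-)/|w_++w_-|$. This point lies in $\mathcal{CH}(\Lambda)\cap W_x$, and $|\bar x|_x=1$.

For every unit vector $e$ we have $\kappa(\bar x,\xi_x(\pm e))\le1$. Lemma 3.3 in $\mathcal K_0$, with $z=\bar x$, then gives $\kappa(\bar x,\xi_x(e))\ge c$. Since the vectors $\xi_x(e)$ generate $\mathcal K_0$,
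$$\kappa(\bar x,\cdot)\asymp\kappa(x,\cdot)\quad\text{on }\mathcal K_0. \tag{3.3}$$

*Step 2: $\kappa(x,y)\asymp\kappa(\bar x,\bar y)$.* By (3.3) at $y$, we have $\kappa(\bar x,\bar y)\asymp\kappa(\bar x,y)$. Moreover $\kappa(\bar x,y)\le|y|_x\le C\kappa(x,y)$. This proves one inequality.

For the other, write $y=re+y^-$ in the splitting $W_x$, with $r\ge0$ and $|y^-|^2=1+r^2$. Let $\xi=\xi_x(e)=e+w$. The inequality $\kappa(y,\xi)\ge0$ reads $y^-\cdot w\ge r$, so
$$|y-r\xi|_x^2=1+2r^2-2r\,y^-\!\cdot w\le1 .$$
Thus $\kappa(\bar x,y)\ge cr-1$, while $\kappa(x,y)\le1+r$. Therefore
$$\kappa(x,y)\le C\big(1+\kappa(\bar x,\bar y)\big)\le C\kappa(\bar x,\bar y),$$
because $\kappa(\bar x,\bar y)\ge\cos\omega_*$.

*Step 3: conclusion.* For a finite positive combination $a=\sum s_iy_i$ of points of $M$, put $\bar a=\sum s_i\bar y_i\in\mathcal K_0$. By bilinearity, $\kappa(a,b)\asymp\kappa(\bar a,\bar b)$ for any two such combinations. So (3.2) for them follows from Lemma 3.3 in $\mathcal K_0$. They are dense in $\mathcal K$. ∎

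**Corollary 3.5.** *For each $z\in\mathcal C$ there is $z^\flat\in M$ with $z\in W_{z^\flat}$ and $\kappa(z,z^\flat)\le1$. The norm $|\cdot|_z:=|\cdot|_{z^\flat}$ satisfies $|z|_z=1$ and*
$$|a|_z\asymp\kappa(z,a)\qquad\text{for }a\in\mathcal K. \tag{3.4}$$

*Proof.* Fix $o\in M$. Then $d(o,y)\le C\kappa(o,y)\le CA\,\kappa(o,z)\kappa(z,y)$, so $\kappa(z,\cdot)$ is proper on $M$. Let $z^\flat$ be a minimum point. The gradient vanishes there, which means $z\in W_{z^\flat}$. Hence $|z|_z=1$ and $\kappa(z,z^\flat)\le1$. Finally,
$$\kappa(z,a)\le|a|_z\le C\kappa(z^\flat,a)\le CA\,\kappa(z,a).\qquad∎$$

We fix one such point $z^\flat$ for each $z$. If $z\in M$, then $z^\flat=z$.

### 3.3. Uniform acausality

For $x\in M$, let $D_x:=\{a\in\mathcal K:\kappa(x,a)=1\}$. By (3.1), this convex set is compact and uniformly bounded for $|\cdot|_x$. The next statement is a uniform version of the absence of lightlike segments in $\Lambda$ (compare [BS10, Bar15, BK25]).

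**Proposition 3.6.** *There is a uniform bounded nondecreasing function $\mu$, with $\mu(s)\to0$ as $s\to0$, such that*
$$|a-b|_x\le\mu\big(\kappa(a,b)\big)\qquad\text{for all }x\in M\text{ and }a,b\in D_x .$$

*Proof.* Let $a,b,m\in D_x$ and $s>\max\{\kappa(a,m),\kappa(m,b)\}$. Apply (3.2) to $z=m+sx$. Since $\kappa(z,z)\ge2s$, we get $2s\,\kappa(a,b)\le4As^2$. Therefore
$$\kappa(a,b)\le2A\max\{\kappa(a,m),\kappa(m,b)\}. \tag{3.5}$$

Suppose that the statement fails. Then there are submanifolds $M_i$ with the same constants, points $y_i\in M_i$, and vectors $a_i,b_i\in D_{y_i}$, with $\kappa(a_i,b_i)\to0$ and $|a_i-b_i|_{y_i}$ bounded away from zero. After applying isometries, we may assume that $y_i=o$ and $W_{y_i}=W$ are fixed.

Along a subsequence, $D_{y_i}$ converges to a compact convex set $D$. On $D$ we have $\kappa\ge0$ and (3.5). For every unit $e\in W^\perp$, the set $D$ contains a positive multiple of an isotropic vector $e+w$. Finally, $D$ contains two points $a\ne b$ with $\kappa(a,b)=0$.

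By (3.5), $a$ and $b$ are isotropic, so $\kappa$ vanishes on their span. We may therefore assume that $a$ and $b$ are the endpoints of the intersection of $D$ with the line through them. By (3.5) again, $\kappa(a,m)\le2A\,\kappa(b,m)$ for all $m\in D$. So the isotropic vector
$$b':=b-\frac a{2A}$$
satisfies $\kappa(b',\cdot)\ge0$ on $D$, and $\kappa(o,b')>0$. By (2.3), a positive multiple of $b'$ belongs to $D$. This multiple lies on the line through $a$ and $b$, strictly beyond $b$, which is a contradiction. ∎

### 3.4. Retracting the convex hull

**Proposition 3.7.** *There is a smooth map $\Pi$ from a neighbourhood of $\mathcal C$ in $V$ to $M$, equal to the identity on $M$, such that for all $z\in\mathcal C$ and $v\in V$,*
$$d\big(\Pi(z),z^\flat\big)\le C,\qquad |d_z\Pi(v)|\le C|v|_z .$$

*Proof.* The point $z^\flat$ need not depend continuously on $z$, so we first average.

*Step 1: a smooth field of splittings.* Let $\chi\ge0$ be a smooth function on $\mathbb R$, equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. Consider the quadratic form
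$$Q_z:=\int_M\chi\big(\kappa(z,y)\big)\,|\cdot|_y^2\;dy .$$
Let $z\in\mathcal C$. By (3.4) and (2.2), the integrand is supported in $B(z^\flat,C)$. Since $\log\kappa(z,\cdot)$ is $C$-Lipschitz, the cutoff equals $1$ on $B(z^\flat,c)$. By (3.4), $\kappa(z',\cdot)\ge\frac12\kappa(z,\cdot)$ on $M$ for all $z'$ close to $z$. Hence $Q$ is smooth and positive definite near $\mathcal C$.

By Lemma 3.1(1), $Q_z\asymp|\cdot|_z^2$. Differentiating under the integral shows that the derivative of $Q$ at $z$ is also bounded, with respect to $|\cdot|_z$.

Diagonalize $\langle\cdot,\cdot\rangle$ with respect to $Q_z$, and let $W(z)$ be the sum of the negative eigenspaces. This is a splitting, and it depends smoothly on $Q_z$. Let $P_z$ be the projection onto $W(z)^\perp$ along $W(z)$. In a $|\cdot|_z$-orthonormal basis adapted to $W_{z^\flat}$, the form $Q_z$ lies in a fixed compact set of positive definite matrices. Hence $|\cdot|_{W(z)}\asymp|\cdot|_z$, and both $P_z$ and its derivative at $z$ are uniformly bounded.

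*Step 2: the retraction.* By Lemma 2.1, there is a unique point $y=\Pi(z)\in M$ with $P_z(y-z)=0$. The map $\Pi$ is smooth by the implicit function theorem, and it fixes $M$. For $z\in\mathcal C$, (2.1) gives
$$|y|^2_{W(z)}=2|P_zz|^2+1\le C .$$
Thus $|y|_z\le C$, and $d(y,z^\flat)\le C$ by (2.2). Differentiating the equation that defines $\Pi$, we get
$$P_z\big(d_z\Pi(v)\big)=P_zv-(d_zP)(v)\,(y-z).$$
The right side has norm at most $C|v|_z$. Since $P_z$ does not decrease lengths on $M$, the second estimate follows. ∎

## 4. The width gives a spectral gap

### 4.1. Flowing along ambient geodesics

Fix $\xi\in\Lambda$ and put $u=\kappa(\xi,\cdot)$. This function is positive on $M$ by (3.1). For $t\ge0$ and $x\in M$, define
$$\phi_t(x):=e^{-t}x+\sinh(t)\,\frac{\xi}{u(x)} .$$
This is the unit speed geodesic of $\mathbb H^{p,q}$ from $x$ to $\xi$. The point $z=\phi_t(x)$ lies in $\mathcal C$, and it satisfies $u(z)=e^{-t}u(x)$ and $\kappa(x,z)=\cosh t$. For $v\in T_xM$,
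$$d\phi_t(v)=e^{-t}v-e^{-t}\sinh(t)\,\frac{du(v)}{u(x)}\,\frac{\xi}{u(z)},\qquad \partial_t\phi_t(x)=-z+\frac\xi{u(z)}. \tag{4.1}$$
Since $\xi$ is isotropic and $du(v)=-\langle\xi,v\rangle$, we obtain
$$\langle d\phi_t(v),d\phi_t(v)\rangle=e^{-2t}|v|^2+(1-e^{-2t})\Big(\frac{du(v)}{u(x)}\Big)^2. \tag{4.2}$$
In particular $\phi_t$ is a complete spacelike immersion, so Lemma 2.1 applies to it.

Let $\sigma_1\ge\dots\ge\sigma_p$ be the singular values of $d_x\phi_t\colon T_xM\to(V,|\cdot|_z)$.

**Proposition 4.1.** *There is a uniform function $\varepsilon(t)$, tending to $0$ as $t\to\infty$, such that for all $x\in M$ and $t\ge0$:*

1. *$\sigma_i=e^{-t}$ for $i>q+1$;*
2. *$\sigma_1\le C$ and $|\partial_t\phi_t(x)|_z\le C$;*
3. *$\sigma_2\le\varepsilon(t)$.*

*Proof.* (1) The vector $d\phi_t(v)$ is orthogonal to $z$, and $z\in W_{z^\flat}$. So its component $d\phi_t(v)^-$ lies in $W_{z^\flat}\cap z^\perp$, which has dimension $q$. By (2.1) and (4.2),
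$$|d\phi_t(v)|_z^2-e^{-2t}|v|^2=(1-e^{-2t})\Big(\frac{du(v)}{u(x)}\Big)^2+2\,|d\phi_t(v)^-|^2 .$$
This is a nonnegative quadratic form of rank at most $q+1$.

(2) By (3.4), we have $|\xi|_z\le Cu(z)$ and $\kappa(x,z^\flat)\le|x|_z\le C\cosh t$. By (3.1), we have $|du(v)|\le Cu(x)|v|$ and $|v|_z\le C\cosh(t)\,|v|$. Substitute these bounds in (4.1).

(3) By the min-max principle, it is enough to bound $d\phi_t$ on $\ker du$. Let $v\in T_xM$ be a unit vector with $\langle v,\xi\rangle=0$, so that $d\phi_t(v)=e^{-t}v$.

Let $y\in M$ with $d(y,z^\flat)\le1$. Then $\kappa(z,y)\le C$, that is,
$$e^{-t}\kappa(x,y)+\sinh(t)\,\frac{\kappa(\xi,y)}{u(x)}\le C .$$
The vectors $a=\xi/u(x)$ and $b=y/\kappa(x,y)$ lie in $D_x$. Since $\kappa(x,y)\ge1$, they satisfy $\kappa(a,b)\le C/\sinh t$. By Proposition 3.6,
$$|\langle v,y\rangle|=\kappa(x,y)\,|\langle v,b-a\rangle|\le Ce^t\,\mu(C/\sinh t).$$
Lemma 3.1(2), applied at $z^\flat$, now gives
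$$e^{-t}|v|_z\le C\mu(C/\sinh t)+2e^{-t}=:\varepsilon(t).\qquad∎$$

### 4.2. Contracting differential forms

Define $h_t:=\Pi\circ\phi_t\colon M\to M$. This is a smooth homotopy with $h_0=\mathrm{id}$. By Propositions 3.7 and 4.1(2),
$$|dh_t|\le C,\qquad|\partial_th_t|\le C. \tag{4.3}$$

**Proposition 4.2.** *Let $\alpha$ be a continuous form of degree $j$, with $2j\ge p+q+1$. Then, for all $t\ge0$,*
$$\|h_t^*\alpha\|^2\le C\,\varepsilon(t)^q\,\|\alpha\|_*^2 .$$

*Proof.* We compare $|h_t^*\alpha|^2$ with the Jacobian of $\phi_t$, and then integrate the Jacobian.

*Step 1: pointwise estimate.* Since $j\le p$, the hypothesis gives $j\ge q+1$. By Proposition 4.1,
$$\frac{(\sigma_1\cdots\sigma_j)^2}{\sigma_1\cdots\sigma_p}=\sigma_1\cdots\sigma_{q+1}\;e^{-(2j-p-q-1)t}\le C\varepsilon(t)^q .$$
As $d\Pi$ is bounded, it follows that
$$|h_t^*\alpha|^2(x)\le C(\sigma_1\cdots\sigma_j)^2\,|\alpha|^2(h_t(x))\le C\varepsilon(t)^q\,\sigma_1\cdots\sigma_p\,|\alpha|^2(h_t(x)). \tag{4.4}$$

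*Step 2: area estimate.* Let $E_i:=h_t^{-1}(B(x_i,1))$. These sets cover $M$. We claim that
$$\int_{E_i}\sigma_1\cdots\sigma_p\,dx\le C, \tag{4.5}$$
with $C$ independent of $i$ and $t$.

Let $x\in E_i$ and $z=\phi_t(x)$. Then $d(z^\flat,x_i)\le C$ by Proposition 3.7, so $|\cdot|_z\asymp|\cdot|_{x_i}$. Use the splitting $W_{x_i}$, and consider the map $\phi_t^+\colon M\to T_{x_i}M$. Since $d\phi_t(v)$ is spacelike, (2.1) gives
$$|d\phi_t(v)|_z\le C|d\phi_t(v)|_{x_i}\le\sqrt2\,C\,|d\phi_t^+(v)| .$$
Hence $\sigma_1\cdots\sigma_p\le C\operatorname{Jac}(\phi_t^+)$ on $E_i$.

By Lemma 2.1, $\phi_t^+$ is injective. It sends $E_i$ into a ball of radius $C$, because $|z^+|\le|z|_{x_i}\le C|z|_z=C$. The change of variables formula proves (4.5).

To conclude, integrate (4.4) over each $E_i$ and sum over $i$. ∎

**Theorem D.** *If $M$ has bounded geometry and $\omega(\partial_\infty M)\le\omega_*<\pi/2$, then $\Delta_k$ has a uniform spectral gap whenever $|2k-p|>q$.*

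*Proof.* The manifold $M$ is diffeomorphic to $\mathbb R^p$, hence orientable. By Hodge duality we may assume $2k\ge p+q+1$.

Let $0<\delta\le1$, and suppose that the spectrum of $\Delta_k$ meets $[0,\delta^2)$. Choose $\alpha$ in the spectral subspace for $[0,\delta^2]$, with $\|\alpha\|=1$. Then $\|d\alpha\|\le\delta$ and $\|d^*\alpha\|\le\delta$. The form $d\alpha$ lies in the corresponding spectral subspace of $\Delta_{k+1}$. So (2.5) gives
$$\|\alpha\|_*\le C,\qquad\|d\alpha\|_*\le C\delta .$$
By Proposition 4.2, we can fix a uniform time $T$, independent of $\delta$, such that $\|h_T^*\alpha\|\le1/2$.

Write $h(t,x)=h_t(x)$ and $K\beta:=\int_0^T\iota_{\partial_t}h^*\beta\,dt$. The homotopy formula reads
$$h_T^*\alpha-\alpha=dK\alpha+Kd\alpha. \tag{4.6}$$
By (4.3), $|K\beta|(x)\le CT\sup_{B(x,CT)}|\beta|$. By (2.4), it follows that $\|K\beta\|\le C_T\|\beta\|_*$.

In particular $K\alpha\in L^2$, and (4.6) shows that $dK\alpha\in L^2$. Since $M$ is complete, we can integrate by parts. Pairing (4.6) with $\alpha$, we get
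$$1\le\|h_T^*\alpha\|+\|K\alpha\|\,\|d^*\alpha\|+\|Kd\alpha\|\le\tfrac12+C\,C_T\,\delta .$$
This is impossible when $\delta$ is smaller than a uniform constant. ∎

### 4.3. The middle degrees

A complete Riemannian $p$-manifold is *hypereuclidean* if it admits a proper Lipschitz map to $\mathbb R^p$ of nonzero degree. For such a manifold, $0\in\operatorname{spec}(\Delta_k)$ for some $k$. This is a theorem of Gromov; see [Lot96].

**Lemma 4.3.** *The manifold $M$ is hypereuclidean.*

*Proof.* Fix $o\in M$ and use the splitting $W_o$. For $y\in M$, put
$$r=|y^+|,\qquad\theta=y^+/r,\qquad b(y)=y/\kappa(o,y)\in D_o .$$
By (3.1), the first two derivatives of $b$ along unit speed geodesics are bounded for $|\cdot|_o$. If $d(y,y')\le1$, then $\kappa(b(y),b(y'))\le C/\kappa(o,y)$. By Proposition 3.6, the oscillation of $b$ on $B(y,1)$ tends to $0$ as $y\to\infty$. By Taylor's formula, so does $|db|$.

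For $r\ge1$ we have $r\asymp\kappa(o,y)$. Hence $|b^+|\ge c$ there, and the derivative of $\theta=b^+/|b^+|$ also tends to $0$ at infinity. Moreover, $|dr|\le C(1+r)$ by (3.1).

Choose an increasing Lipschitz homeomorphism $\rho$ of $[0,\infty)$ with $\rho'(r)\le1/(1+r)$, growing so slowly that $\rho(r)|d\theta|$ is bounded. Then $y\mapsto\rho(r)\theta$ is Lipschitz. By Lemma 2.1 it is a homeomorphism onto $T_oM\cong\mathbb R^p$. ∎

**Corollary 4.4.** *Let $q=1$ and $p=n$. Then $0\in\operatorname{spec}(\Delta_k)$ if and only if $|k-n/2|\le1/2$. If $n$ is even, $0$ is an isolated eigenvalue of $\Delta_{n/2}$.*

*Proof.* By Lemma 4.3, zero is in the spectrum in some degree $k$. By Theorem D, $|k-n/2|\le1/2$. If $n$ is odd, Hodge duality exchanges the two such degrees.

If $n$ is even, the nonzero spectrum of $\Delta_{n/2}$ is contained in the union of the spectra of $\Delta_{n/2\pm1}$. So $0$ is isolated in the spectrum, and hence is an eigenvalue. ∎

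*Proof of Theorem A.* By Subsection 2.4, $\Sigma$ has bounded geometry, with bounds depending only on $n$ and $L$. Apply Theorem D and Corollary 4.4. ∎

## 5. Application I: the Singer conjecture

We call $\Lambda$ *acausal* if $\kappa(\xi,\eta)>0$ for all non-proportional $\xi,\eta\in\Lambda$. The next lemma is known in substance (see [BM12, DGK18]).

**Lemma 5.1.** *Suppose that $\Gamma<\mathrm O(p,q+1)$ preserves $M$ and acts cocompactly on it, and that $\Lambda$ is acausal. Then $\omega(\Lambda)<\pi/2$.*

*Proof.* The submanifold $M$ has bounded geometry, so (3.1) holds. Thus $\mathcal K_0$ is generated by a compact subset of an affine hyperplane, and each of its elements is a finite positive combination of vectors of $\Lambda$.

A point $z\in\mathcal{CH}(\Lambda)$ involves at least two non-proportional vectors. Hence $\kappa(z,\cdot)>0$ on $\Lambda$, and so on $\mathcal K_0\setminus\{0\}$.

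Fix a splitting $W$. If $y$ diverges in $M$, then $y/|y|_W$ accumulates only on $\Lambda$. So $\kappa(z,\cdot)$ is proper on $M$. At a minimum point $x$ we have $z\in W_x$, and therefore $|z|_x=1$. It follows that a compact set $F\subset\mathcal{CH}(\Lambda)$ meets every $\Gamma$-orbit in $\mathcal{CH}(\Lambda)$.

By compactness, there is $c>0$ such that $\kappa(z,a)\ge c|a|_W$ for all $z\in F$ and $a\in\mathcal K_0$. Since $|\cdot|_W\ge1$ on $\mathbb H^{p,q}$, we get $\cos\omega(\Lambda)\ge c$. ∎

We use two standard facts about the universal cover of a closed manifold. First, the invertibility of $\Delta_k$ is a homotopy invariant, and it is equivalent to the invertibility of the combinatorial Laplacian on $\ell^2$ cochains of degree $k$ [GS91]. Second, $b_k^{(2)}$ vanishes exactly when there is no nonzero $L^2$ harmonic $k$-form, and $\chi=\sum(-1)^kb_k^{(2)}$ (see [Lüc02]).

**Theorem B.** *Let $S$ be a closed spacelike hypersurface in an Anti-de Sitter manifold, with $\pi_1S$ Gromov hyperbolic. Then $\Delta_k$ is invertible on $\widetilde S$ if and only if $|k-n/2|\ge1$. If $n$ is even, then $S$ satisfies the Singer conjecture and $(-1)^{n/2}\chi(S)>0$.*

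*Proof.* The developing map restricts to a complete spacelike immersion $\widetilde S\to\mathbb H^{n,1}$, equivariant under the holonomy $\pi_1S\to\mathrm O(n,2)$. By Lemma 2.1 it is an embedding, with image $M$. The holonomy is therefore discrete and faithful, and it acts cocompactly on $M$. Passing to a finite cover of $S$, we may assume that it takes values in $\mathrm{SO}_0(n,2)$.

By Barbot's theorem [Bar15, Theorem 1.4], the invariant achronal sphere of such a representation is acausal when the group is Gromov hyperbolic. So $\omega(\partial_\infty M)<\pi/2$ by Lemma 5.1, and Corollary 4.4 applies to $M$.

For even $n$, there are nonzero $L^2$ harmonic forms in degree $n/2$ and in no other degree. Hence $(-1)^{n/2}\chi(S)=b^{(2)}_{n/2}(S)>0$. ∎

*Proof of Corollary C.* By [MST23, Theorem 1.1], a dihedral Gromov–Thurston manifold with cone angle greater than $2\pi$ is homeomorphic to a Cauchy hypersurface of a quasi-Fuchsian Anti-de Sitter spacetime. The torsion-free finite index subgroups of the groups of [LM19] are likewise fundamental groups of such spacetimes. In both cases the group is Gromov hyperbolic, and the spacetime contains a smooth closed spacelike Cauchy hypersurface. Since $L^2$-Betti numbers are homotopy invariants, Theorem B applies. ∎

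*Proof of Corollary E.* The limit set of $\Gamma$ is an acausal $(p-1)$-sphere [DGK18, BK25]. By [SST23, Corollary 1.1], it bounds a complete maximal $p$-submanifold on which $\Gamma$ acts properly and cocompactly. This submanifold is contractible, so it lifts to a submanifold $M$ of the quadric $\mathbb H^{p,q}$, and the action lifts as well. Lemma 5.1 and Theorem D show that $M$ has no nonzero $L^2$ harmonic $k$-form when $|2k-p|>q$. Hence $b_k^{(2)}(\Gamma)=0$ in these degrees. ∎

## 6. Application II: homology growth

The passage from a spectral gap to bounds on Betti numbers is due in this generality to Clair–Whyte [CW03]. We include the short argument.

*Proof of Corollary F.* Fix a triangulation of $S$ and a degree $k$ with $|k-n/2|\ge1$. Let $\widetilde\Delta$ and $\Delta'$ be the combinatorial Laplacians in degree $k$ on $\widetilde S$ and on $S'$. Their norms are bounded by a constant $b$ independent of $S'$. By Theorem B, the spectrum of $\widetilde\Delta$ lies in $[a,b]$ for some $0<a<b$.

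The polynomial $P(s)=(1-s/b)^m$ is nonnegative on $[0,b]$, and $P(0)=1$. Hence $b_k(S')\le\operatorname{tr}P(\Delta')$.

The operator $P(\Delta')$ propagates a distance at most $C(m+1)$. So we may choose $m\ge c\operatorname{inj}(S')-C$ such that its diagonal entries equal those of $P(\widetilde\Delta)$. These entries are at most $(1-a/b)^m$. Summing over the $k$-simplices of $S'$ gives the first assertion. The second follows from $\chi(S')=d\,\chi(S)$ and the sign of $\chi(S)$ in Theorem B. ∎

The group $\pi_1S$ is finitely generated and linear, hence residually finite. So there are finite covers with arbitrarily large injectivity radius. For even $n$, the normalized Betti numbers of these covers concentrate in the middle degree, exponentially fast in the injectivity radius.

## References

- [And85] M. Anderson, *$L^2$ harmonic forms and a conjecture of Dodziuk–Singer*, Bull. Amer. Math. Soc. 13 (1985).
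- [AOS24] G. Avramidi, B. Okun, K. Schreve, *$L^2$-Betti numbers of branched covers of hyperbolic manifolds*, preprint (2024).
- [Bar15] T. Barbot, *Deformations of Fuchsian AdS representations are quasi-Fuchsian*, J. Differential Geom. 101 (2015).
- [BBD+12] T. Barbot, F. Bonsante, J. Danciger, W. Goldman, F. Guéritaud, F. Kassel, K. Krasnov, J.-M. Schlenker, A. Zeghib, *Some open questions on anti-de Sitter geometry*, arXiv:1205.6103.
- [BK25] J. Beyrer, F. Kassel, *$\mathbb H^{p,q}$-convex cocompactness and higher higher Teichmüller spaces*, Geom. Funct. Anal. 35 (2025).
- [BM12] T. Barbot, Q. Mérigot, *Anosov AdS representations are quasi-Fuchsian*, Groups Geom. Dyn. 6 (2012).
- [Bor85] A. Borel, *The $L^2$-cohomology of negatively curved Riemannian symmetric spaces*, Ann. Acad. Sci. Fenn. 10 (1985).
- [BS10] F. Bonsante, J.-M. Schlenker, *Maximal surfaces and the universal Teichmüller space*, Invent. Math. 182 (2010).
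- [CW03] B. Clair, K. Whyte, *Growth of Betti numbers*, Topology 42 (2003).
- [DGK18] J. Danciger, F. Guéritaud, F. Kassel, *Convex cocompactness in pseudo-Riemannian hyperbolic spaces*, Geom. Dedicata 192 (2018).
- [DO01] M. Davis, B. Okun, *Vanishing theorems and conjectures for the $\ell^2$-homology of right-angled Coxeter groups*, Geom. Topol. 5 (2001).
- [DX84] H. Donnelly, F. Xavier, *On the differential form spectrum of negatively curved Riemannian manifolds*, Amer. J. Math. 106 (1984).
- [GM21] O. Glorieux, D. Monclair, *Critical exponent and Hausdorff dimension in pseudo-Riemannian hyperbolic geometry*, Int. Math. Res. Not. (2021).
- [Gro91] M. Gromov, *Kähler hyperbolicity and $L_2$-Hodge theory*, J. Differential Geom. 33 (1991).
- [GS91] M. Gromov, M. Shubin, *Von Neumann spectra near zero*, Geom. Funct. Anal. 1 (1991).
- [GT87] M. Gromov, W. Thurston, *Pinching constants for hyperbolic manifolds*, Invent. Math. 89 (1987).
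- [Ish88] T. Ishihara, *Maximal spacelike submanifolds of a pseudo-Riemannian space of constant curvature*, Michigan Math. J. 35 (1988).
- [JX00] J. Jost, Y. Xin, *Vanishing theorems for $L^2$-cohomology groups*, J. Reine Angew. Math. 525 (2000).
- [KKN91] U-H. Ki, H.-J. Kim, H. Nakagawa, *On space-like hypersurfaces with constant mean curvature of a Lorentz space form*, Tokyo J. Math. 14 (1991).
- [LL95] J. Lott, W. Lück, *$L^2$-topological invariants of 3-manifolds*, Invent. Math. 120 (1995).
- [LM19] G.-S. Lee, L. Marquis, *Anti-de Sitter strictly GHC-regular groups which are not lattices*, Trans. Amer. Math. Soc. 372 (2019).
- [Lot96] J. Lott, *The zero-in-the-spectrum question*, Enseign. Math. 42 (1996).
- [Lüc02] W. Lück, *$L^2$-invariants: theory and applications to geometry and $K$-theory*, Springer (2002).
- [Mes07] G. Mess, *Lorentz spacetimes of constant curvature*, Geom. Dedicata 126 (2007).
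- [MST23] D. Monclair, J.-M. Schlenker, N. Tholozan, *Gromov–Thurston manifolds and anti-de Sitter geometry*, arXiv:2310.12003.
- [MT24] A. Moriani, E. Trebeschi, *On the scalar curvature of complete maximal spacelike submanifolds in pseudo-hyperbolic spaces*, arXiv:2411.10352.
- [MV23] F. Mazzoli, G. Viaggi, *Volume, entropy, and diameter in $\mathrm{SO}(p,q+1)$-higher Teichmüller spaces*, arXiv:2312.17137.
- [Pan08] P. Pansu, *Cohomologie $L^p$ et pincement*, Comment. Math. Helv. 83 (2008).
- [PSW23] M. B. Pozzetti, A. Sambarino, A. Wienhard, *Anosov representations with Lipschitz limit set*, Geom. Topol. 27 (2023).
- [Sep19] A. Seppi, *Maximal surfaces in Anti-de Sitter space, width of convex hulls and quasiconformal extensions of quasisymmetric homeomorphisms*, J. Eur. Math. Soc. 21 (2019).
- [SST23] A. Seppi, G. Smith, J. Toulisse, *On complete maximal submanifolds in pseudo-hyperbolic space*, arXiv:2305.15103.
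- [Tre24] E. Trebeschi, *Constant mean curvature hypersurfaces in Anti-de Sitter space*, Int. Math. Res. Not. (2024).
- [Tre25] E. Trebeschi, *Generalized convexity and quantitative estimates for constant mean curvature spacelike hypersurfaces in Anti-de Sitter space*, arXiv:2508.05349.
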